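# The Complexity of Minimal Knowledge and Negation as Failure in DLs

Claude

*Autonomous unpublished manuscript*

## Abstract

Ontologies that describe policies or constrain data need defaults, integrity constraints, and closed roles. The description logic $\mathcal{ALCK_{NF}}$ of Donini, Nardi, and Rosati expresses all three with two modal operators. Its decision procedure, however, covers only the so-called simple knowledge bases and takes triple exponential time. In this paper we determine the complexity of both that fragment and the full logic. Satisfiability is $\Sigma^1_3$-complete in general, and $\Sigma^1_2$-complete for subjectively quantified knowledge bases. It becomes decidable, and $\mathrm{NExp}^{\Sigma^p_2}$-complete, once a single construct is restricted, namely existential quantification over known roles. Each clause of the restriction is needed. Satisfiability of simple knowledge bases is $\mathrm{NExp}^{\mathrm{NP}}$-complete.

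## 1. Introduction

Many statements in an ontology concern what the ontology itself knows. An access policy may reject every request whose sender is not known to be an employee. A constraint may demand that each known employee have a known badge. Classical description logics (DLs) can express neither. Donini, Nardi, and Rosati (1997, 2002) therefore extended $\mathcal{ALC}$ with the two operators of Lifschitz's (1991) logic of minimal knowledge and negation as failure. The resulting logic, $\mathcal{ALCK_{NF}}$, is one of the standard nonmonotonic DLs, alongside those based on default rules and on circumscription.

Its computational properties are much less well understood than those of circumscription. Donini et al. first require knowledge bases (KBs) to be *subjectively quantified*, which limits the interaction of quantifiers and modalities. They then restrict the shape of axioms, obtaining *simple* KBs, and give a 3-ExpTime procedure for these. As far as we know, two questions have remained open: whether the full logic is decidable, and what the complexity of simple KBs really is.

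We answer both. The main results are the following.

1. Satisfiability in $\mathcal{ALCK_{NF}}$ is $\Sigma^1_3$-complete. For subjectively quantified KBs it is $\Sigma^1_2$-complete.
2. Satisfiability is $\mathrm{NExp}^{\Sigma^p_2}$-complete for a new class of *anchored* KBs. This class contains all simple KBs, and all KBs whose modal operators are applied only to concepts. Dropping any of its three defining conditions causes undecidability.
3. For anchored, subjectively quantified KBs, and in particular for simple KBs, satisfiability is $\mathrm{NExp}^{\mathrm{NP}}$-complete.

The decision procedures build on an argument that Bonatti, Faella, and Sauro (2011) use for circumscribed DL-lite and $\mathcal{EL}$. They shrink a model by redirecting edges to a few representatives, and then prove that any improvement of the small model would lift to the original one. In our setting a model is an uncountable set of interpretations over a fixed infinite domain. We first redirect edges within a single interpretation, to show that few individuals can be the target of a known edge. We then shrink and lift a description of what the model knows.

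Sections 2 and 3 introduce the background and the logic. Section 4 provides two reductions used throughout. Section 5 deals with the undecidable cases and Section 6 with the decidable ones. Related work and a summary follow in Sections 7 and 8.

## 2. Preliminaries

$\mathcal{ALC}$ concepts are built from $\top$ and concept names by $\neg C$, $C\sqcap D$, and $\exists P.C$, where $P$ is a role name. We use $\bot,\sqcup,\to,\leftrightarrow,\forall$ as abbreviations, with $\to$ and $\leftrightarrow$ binding most weakly. Concept and role names are called *predicates*. Unless stated otherwise, all interpretations have the same countably infinite domain $\Delta$. It contains the individual names, and each name denotes itself.

In the classes $\mathrm{NExp}^{\mathrm{NP}}\subseteq\mathrm{NExp}^{\Sigma^p_2}\subseteq\mathrm{ExpSpace}$, oracle queries may be exponentially long. The classes $\Sigma^1_i$, $\Pi^1_i$, $\Delta^1_i$ are those of the analytical hierarchy. Our lower bounds start from two standard facts.

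A *local condition* is a Boolean formula $\theta$ whose variables are the bits of words $u_1,\dots,u_k\in\{0,1\}^\ell$ and the values $f(u_j),g(u_j),h(u_j)$ of functions $f,g,h:\{0,1\}^\ell\to\{0,1\}$. The numbers $k,\ell$ are given in unary.

**Fact 2.1** *Deciding $\exists f\,\forall g\,\exists h\,\forall\bar u\ \theta$ is $\mathrm{NExp}^{\Sigma^p_2}$-hard. For $\theta$ not mentioning $h$, deciding $\exists f\,\neg\exists g\,\forall\bar u\ \theta$ is $\mathrm{NExp}^{\mathrm{NP}}$-hard.*

Indeed, these classes are defined by three and two alternating quantifiers over exponentially long strings, followed by an exponential-time test (Hemachandra, 1989; see also Gottlob, Leone, & Veith, 1999). The Cook–Levin tableau of the test (of its negation, in the second case) is appended to the last string and checked by $\theta$.

A *domino system with $r$ inputs* consists of a finite set $T$ of tiles, sets $\mathit{right}(t),\mathit{up}(t)\subseteq T$ for each $t\in T$, and sets $T_0,T_*,T_1,\dots,T_r\subseteq T$. It *accepts* $\alpha_1,\dots,\alpha_r\subseteq\mathbb N$ if some $\tau:\mathbb N^2\to T$ satisfies the following:

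- $\tau(i+1,j)\in\mathit{right}(\tau(i,j))$ and $\tau(i,j+1)\in\mathit{up}(\tau(i,j))$ for all $i,j$;
- $\tau(0,0)\in T_0$, and $\tau(0,j)\in T_*$ for infinitely many $j$;
- $\tau(i,0)\in T_l$ iff $i\in\alpha_l$, for all $i$ and $1\le l\le r$.

**Fact 2.2** *From a $\Sigma^1_1$ formula with $r$ free set variables one can compute a domino system accepting exactly the tuples that satisfy it. Hence "for some $\alpha_1$, all pairs $(\alpha_1,\alpha_2)$ are accepted" is $\Sigma^1_3$-hard for $r=2$, and "some $\alpha_1$ is not accepted" is $\Sigma^1_2$-hard for $r=1$.*

This is Harel's (1986) recurring domino construction with the input sets written on the initial tape. The rows are configurations of a machine that guesses the witness function of Kleene's normal form. It returns to the first cell, in a special state, after verifying each prefix.

## 3. Epistemic Knowledge Bases

$\mathcal{ALCK_{NF}}$ adds the concepts $\mathbf KC$, $\mathbf AC$ and the *modal roles* $\mathbf KP$, $\mathbf AP$. Expressions are evaluated in triples $(\mathcal I,\mathcal M,\mathcal N)$, where $\mathcal I$ is an interpretation and $\mathcal M,\mathcal N$ are nonempty sets of interpretations. Predicates are read from $\mathcal I$, the $\mathcal{ALC}$ constructors have their usual meaning, and for a concept or role name $E$,

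$$(\mathbf KE)^{\mathcal I,\mathcal M,\mathcal N}=\bigcap_{\mathcal J\in\mathcal M}E^{\mathcal J,\mathcal M,\mathcal N},\qquad(\mathbf AE)^{\mathcal I,\mathcal M,\mathcal N}=\bigcap_{\mathcal J\in\mathcal N}E^{\mathcal J,\mathcal M,\mathcal N}.$$

A KB is a finite set of inclusions $C\sqsubseteq D$ and assertions $C(a)$, $R(a,b)$, where $R$ may be modal. We identify an inclusion with the concept $\neg C\sqcup D$, required to hold everywhere. An occurrence of a concept is *positive* if it lies under an even number of negations once abbreviations are expanded, and *negative* otherwise. We write $(\mathcal M,\mathcal N)\models\mathcal{KB}$ if $(\mathcal I,\mathcal M,\mathcal N)$ satisfies all axioms for every $\mathcal I\in\mathcal M$.

**Definition 3.1** (Donini et al., 2002) A nonempty set $\mathcal M$ is a *model* of $\mathcal{KB}$ iff $(\mathcal M,\mathcal M)\models\mathcal{KB}$ and there is no $\mathcal M'\supsetneq\mathcal M$ with $(\mathcal M',\mathcal M)\models\mathcal{KB}$.

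A concept is *objective* if it contains no modal operator. The *subjective* concepts are generated from $\top$ and arbitrary concepts $\mathbf KC$, $\mathbf AC$ by Boolean operators and quantification over modal roles. Their extension does not depend on $\mathcal I$.

**Definition 3.2** A KB is *subjectively quantified* iff each of its subconcepts $\exists R.C$ is objective or subjective. It is *anchored* iff every positive occurrence of a concept $\exists\mathbf KP.C$ satisfies these conditions:

- (a1) it belongs to an assertion;
- (a2) it is not in the scope of a quantifier over a non-modal role;
- (a3) $C$ is subjective.

In the original definition of subjective quantification, the filler of a modal role must be a possibly negated $\mathbf KD$ or $\mathbf AD$. The difference is immaterial, because a subjective $C$ is equivalent to $\mathbf KC$. Simple KBs are subjectively quantified, and their inclusions contain no $\mathbf K$ inside a quantified expression. They are therefore anchored. Their remaining restrictions concern inclusions and quantifiers over roles $\mathbf AP$, and our upper bounds do not use them.

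**Example 3.3** The following axioms state a default, an integrity constraint, and a closed policy:

$$\begin{aligned}\mathbf K\,\texttt{Staff}\sqcap\neg\mathbf A\,\texttt{Suspended}&\sqsubseteq\mathbf K\,\texttt{Trusted}\\ \mathbf K\,\texttt{Staff}&\sqsubseteq\exists\mathbf A\,\texttt{badge}.\mathbf A\,\texttt{Valid}\\ \exists\texttt{sender}.\neg\mathbf A\,\texttt{Trusted}&\sqsubseteq\texttt{Rejected}.\end{aligned}$$

This KB is anchored. It is not subjectively quantified, because of the last axiom. Adding $\mathbf K\,\texttt{Staff}\sqsubseteq\exists\mathbf K\,\texttt{boss}.\mathbf K\,\texttt{Staff}$ would violate (a1). □

We consider two reasoning tasks.

**Satisfiability** Decide whether $\mathcal{KB}$ has a model.

**Instance checking** Decide whether $(\mathcal M,\mathcal M)\models C(a)$ for all models $\mathcal M$ of $\mathcal{KB}$. In the subjectively quantified fragments, $C$ must be subjectively quantified too.

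Let $C^{\mathbf A}$ be the result of replacing every $\mathbf K$ in $C$ with $\mathbf A$.

**Proposition 3.4** *Instance checking and unsatisfiability are polynomially reducible to each other. The reductions preserve anchoring and subjective quantification.*

**Proof.** A KB is unsatisfiable iff it entails $\bot(a)$. Conversely, the assertion $(\neg\mathbf AC^{\mathbf A})(a)$ holds in $(\mathcal M',\mathcal M)$ iff $(\mathcal M,\mathcal M)\not\models C(a)$, regardless of $\mathcal M'$. Adding it thus selects exactly the models that violate $C(a)$. □

From now on we discuss only satisfiability. Two of the hardness proofs use the following notation. A *fact* has the form $B(d)$, $\neg B(d)$, or $P(d,e)$, where $B,P$ are predicates and $d,e\in\Delta$. It is *known* in $\mathcal M$ if it holds in all members of $\mathcal M$. For a consistent set $\Gamma$ of facts, $[\![\Gamma]\!]$ is the set of all interpretations satisfying $\Gamma$. Its known facts are exactly those in $\Gamma$. Finally, for subjective $C$, let

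$$\langle P\rangle C=\exists\mathbf KP.\mathbf KC,\qquad[P]C=\forall\mathbf KP.\mathbf KC.$$

For a word $w$ of role names, $\langle w\rangle$ and $[w]$ denote the corresponding iterations.

## 4. Two Auxiliary Reductions

The first reduction, used for the upper bounds, replaces a set of interpretations with the extensions of the modal expressions. The second, used for lower bounds, expresses a second-order quantifier prefix by a KB.

### 4.1 From Models to Valuations

Fix $\mathcal{KB}$. Its *expressions* are its subconcepts (among which we count $\bot$) and the roles $P,\mathbf KP,\mathbf AP$ for each of its role names $P$. An expression is *modal* if it starts with $\mathbf K$ or $\mathbf A$. We write $\bar d$ for an element or a pair, as appropriate.

A *valuation* $\nu$ assigns an extension to each modal expression. The extension $E^{\mathcal I,\nu}$ is computed classically, with modal expressions read from $\nu$. Let $\mathsf{val}(\mathcal M,\mathcal N)$ give each modal expression its extension under $(\mathcal M,\mathcal N)$. By induction on expressions, it is the only valuation $\nu$ such that

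$$\nu(\mathbf KE)=\bigcap_{\mathcal I\in\mathcal M}E^{\mathcal I,\nu}\quad\text{and}\quad\nu(\mathbf AE)=\bigcap_{\mathcal I\in\mathcal N}E^{\mathcal I,\nu}\tag{1}$$

for all modal expressions, and it satisfies $E^{\mathcal I,\nu}=E^{\mathcal I,\mathcal M,\mathcal N}$.

A *requirement* of $\nu$ is a pair $(E,\bar d)$ such that $E$ is an inclusion, or $E(\bar d)$ is an assertion, or $\bar d\in\nu(\mathbf KE)$. Let $\mathsf{Mod}(\nu)$ consist of all $\mathcal I$ such that $\bar d\in E^{\mathcal I,\nu}$ for every requirement of $\nu$. For valuations $\lambda,\lambda'$, define

$$\mathsf{test}(\lambda,\lambda',E,\bar d)\quad\text{iff}\quad\bar d\notin E^{\mathcal I,\lambda'}\text{ for some }\mathcal I\in\mathsf{Mod}(\lambda).$$

In particular, $\mathsf{test}(\nu,\nu,\bot,d)$ says that $\mathsf{Mod}(\nu)\neq\emptyset$.

**Definition 4.1** Consider the following conditions on valuations $\nu,\mu$:

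- (K) $\mathsf{test}(\mu,\mu,E,\bar d)$ holds for all $\mathbf KE$ and all $\bar d\notin\mu(\mathbf KE)$;
- (A) for all $\mathbf AE$ and $\bar d$, $\mathsf{test}(\nu,\mu,E,\bar d)$ holds iff $\bar d\notin\mu(\mathbf AE)$;
- (I) $\mathsf{test}(\nu,\mu,E,\bar d)$ fails for all requirements $(E,\bar d)$ of $\mu$.

We call $\nu$ *coherent* if $\mathsf{Mod}(\nu)\neq\emptyset$ and (K), (A) hold for $\mu=\nu$. We say that $\mu$ *improves* $\nu$ if $\mu\neq\nu$ and all three conditions hold. A coherent valuation without improvements is *stable*.

**Lemma 4.2** *The models of $\mathcal{KB}$ are the sets $\mathcal M=\mathsf{Mod}(\nu)$ with $\nu$ stable. In that case $\nu=\mathsf{val}(\mathcal M,\mathcal M)$.*

**Proof.** Condition (I) says that $\mathsf{Mod}(\nu)\subseteq\mathsf{Mod}(\mu)$. When both sets are nonempty, (K) and (A) say, by (1), that $\mu=\mathsf{val}(\mathsf{Mod}(\mu),\mathsf{Mod}(\nu))$. This in turn implies $(\mathsf{Mod}(\mu),\mathsf{Mod}(\nu))\models\mathcal{KB}$. We also have:

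(∗) If $(\mathcal M',\mathcal M)\models\mathcal{KB}$ and $\mu=\mathsf{val}(\mathcal M',\mathcal M)$, then $\mathcal M'\subseteq\mathsf{Mod}(\mu)$ and $\mu=\mathsf{val}(\mathsf{Mod}(\mu),\mathcal M)$.

The inclusion is immediate. It shows that $\bigcap_{\mathcal I\in\mathsf{Mod}(\mu)}E^{\mathcal I,\mu}\subseteq\mu(\mathbf KE)$, and the converse holds by the definition of requirements. So (1) gives the equality.

Let $\mathcal M$ be a model and $\nu=\mathsf{val}(\mathcal M,\mathcal M)$. By (∗), $(\mathsf{Mod}(\nu),\mathcal M)\models\mathcal{KB}$ and $\mathcal M\subseteq\mathsf{Mod}(\nu)$. Hence $\mathcal M=\mathsf{Mod}(\nu)$ and $\nu$ is coherent. An improvement $\mu$ would give $(\mathsf{Mod}(\mu),\mathcal M)\models\mathcal{KB}$ with $\mathsf{Mod}(\mu)\supseteq\mathcal M$. The inclusion would be strict because $\mu\ne\mathsf{val}(\mathcal M,\mathcal M)$. So $\nu$ is stable.

Conversely, let $\nu$ be stable and $\mathcal M=\mathsf{Mod}(\nu)$. Then $(\mathcal M,\mathcal M)\models\mathcal{KB}$. If $(\mathcal M',\mathcal M)\models\mathcal{KB}$ for some $\mathcal M'\supsetneq\mathcal M$, then $\mathsf{val}(\mathcal M',\mathcal M)$ improves $\nu$ by (∗), a contradiction. □

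Subjective quantification saves one quantifier. The *objective type* of $d$ in $\mathcal I$ is the set of objective subconcepts that $d$ satisfies. The *table* $\pi_\nu$ maps each $d$ to the set of its objective types in the members of $\mathsf{Mod}(\nu)$.

**Lemma 4.3** *If $\mathcal{KB}$ is subjectively quantified and $\nu$ is coherent, then (A) and (I) are first-order conditions on $\nu$, $\mu$, and $\pi_\nu$. Over a finite domain they can be checked in polynomial time.*

**Proof.** It suffices to evaluate $\mathsf{test}(\nu,\mu,E,\bar d)$. A subconcept $E$ is a Boolean combination of objective and subjective subconcepts, and $\mu$ determines the latter. So the test holds iff some type in $\pi_\nu(d)$ makes this combination false at $d$. For a role name $P$, it holds iff $\bar d\notin\nu(\mathbf KP)$. For a modal role $R$, it holds iff $\bar d\notin\mu(R)$. □

### 4.2 Simulating Second-Order Quantifiers

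Let $C,D$ be $\mathcal{ALC}$ concepts whose predicates are partitioned into $\mathcal X,\mathcal Y,\mathcal Z$, where $\mathcal Y$ contains only concept names. Consider the statement

$$\exists\mathcal X\ \forall\mathcal Y\ \big(\exists\mathcal Z\ C(a)\ \wedge\ \forall\mathcal Z\ D(a)\big),\tag{2}$$

whose quantifiers range over assignments of extensions in $\Delta$.

**Lemma 4.4** *One can construct in polynomial time a KB that is satisfiable iff (2) holds. If $\mathcal X$ contains no role name, then the KB contains no modal role.*

**Proof.** Add to $\mathcal Y$ a name $Y_0$ that occurs in neither $C$ nor $D$. Obtain $C^\sharp,D^\sharp$ by prefixing $\mathbf A$ to the predicates in $\mathcal X$ and $\mathbf K$ to those in $\mathcal Y$. With a fresh concept name $G$ and a fresh role name $F$, take

$$\mathbf AB\sqsubseteq\mathbf KB\quad\text{for concept names }B\in\mathcal X\tag{3}$$
$$\exists\mathbf AP.G\sqsubseteq\exists\mathbf KP.G\quad\text{for role names }P\in\mathcal X\tag{4}$$
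$$\top\sqsubseteq\mathbf AY\quad\text{for }Y\in\mathcal Y\tag{5}$$
$$\Big(\forall F.\big(\sqcap_{Y\in\mathcal Y}\mathbf KY\big)\ \sqcup\ \mathbf K\neg C^\sharp\ \sqcup\ \neg\mathbf KD^\sharp\Big)(a).\tag{6}$$

For assignments $\xi$ to $\mathcal X$ and $\eta$ to $\mathcal Y$, let ${\uparrow}(\xi,\eta)$ be the set of interpretations in which each of these predicates contains its assigned extension. Let $\mathbf 1$ assign $\Delta$ to all names in $\mathcal Y$.

If $\mathcal M$ is a model, then by (5) the known extensions of $\mathcal X,\mathcal Y$ have the form $(\xi,\mathbf 1)$. The pair $({\uparrow}(\xi,\mathbf 1),\mathcal M)$ satisfies (3)–(6), so $\mathcal M={\uparrow}(\xi,\mathbf 1)$. Moreover, $(\mathcal M,\mathcal M)$ satisfies the axioms for every $\mathcal M$ of this form. It remains to show that such an $\mathcal M$ fails to be a model iff, for some $\eta$, the matrix of (2) is false under $(\xi,\eta)$.

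Suppose that $\mathcal M'\supsetneq\mathcal M$ and $(\mathcal M',\mathcal M)$ satisfies the axioms. The known extensions of $\mathcal X$ in $\mathcal M'$ are still $\xi$. For concept names this follows from (3). For roles it follows from (4), applied to the members of $\mathcal M$ in which $G$ is a singleton. Let $\eta$ give the known extensions of $\mathcal Y$ in $\mathcal M'$. Then $\eta\neq\mathbf 1$, since $\mathcal M'\subseteq{\uparrow}(\xi,\eta)$. Hence the first disjunct of (6) fails in a member of $\mathcal M$ with $F=\{a\}\times\Delta$, and one of the other two holds. Every assignment to $\mathcal Z$ occurs in $\mathcal M'$, so these two disjuncts say precisely that the matrix of (2) is false under $(\xi,\eta)$.

Conversely, if the matrix is false under $(\xi,\eta)$, we may assume $\eta(Y_0)=\emptyset$. Then ${\uparrow}(\xi,\eta)\supsetneq\mathcal M$, and $({\uparrow}(\xi,\eta),\mathcal M)$ satisfies (3)–(6). □

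## 5. Undecidability of $\mathcal{ALCK_{NF}}$ with Known Roles

Definition 3.1 quantifies over sets of interpretations. Valuations bring it down to second-order arithmetic.

**Lemma 5.1** *Satisfiability is in $\Sigma^1_3$. For subjectively quantified KBs it is in $\Sigma^1_2$.*

**Proof.** Valuations, tables, and interpretations can be coded by sets of integers, and $\mathcal I\in\mathsf{Mod}(\nu)$ is arithmetical. So tests are $\Sigma^1_1$. Coherence, improvement, and the equation $\pi=\pi_\nu$ are built from $\Sigma^1_1$ conditions by connectives and number quantifiers, hence are $\Delta^1_2$. The existence of a stable valuation is therefore $\Sigma^1_3$.

Condition (K) uses tests only positively, so it is $\Sigma^1_1$. For subjectively quantified KBs, Lemma 4.3 then makes "$\nu$ has no improvement" a $\Pi^1_1$ condition on a coherent $\nu$ and its table. Quantifying existentially over both gives a $\Sigma^1_2$ sentence. □

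### 5.1 Unrestricted Knowledge Bases

**Theorem 5.2** *Satisfiability in $\mathcal{ALCK_{NF}}$ is $\Sigma^1_3$-complete.*

**Proof.** Given a domino system with two inputs, we construct an instance of (2). Let $\mathcal X$ consist of the roles $U,H,V,H',\mathit{Later}$ and the concept names $\mathit{Org},X$. Let $\mathcal Y=\{Y\}$, and put all other predicates in $\mathcal Z$. The concept $D$ is the conjunction of

$$\exists S.Z\to\exists U.Z\tag{7}$$
$$\mathit{Org}\sqcap\forall U.\big(\exists H.\top\sqcap\exists V.\top\sqcap\forall H.(\neg\mathit{Org}\sqcap\exists H'.\top)\big)\tag{8}$$
$$\forall U.\big((\exists H.Z\to\forall H.Z)\sqcap(\exists V.Z\to\forall V.Z)\sqcap(\exists H.\exists V.Z\to\exists V.\exists H.Z)\big)\tag{9}$$
$$\forall U.(Z\to\forall H.\forall H'.Z)\tag{10}$$
$$\forall U.(Z\to\forall V.Z)\ \to\ \forall U.(\forall V.Z\to\forall\mathit{Later}.Z).\tag{11}$$

Introduce a name $Z_t$ for each tile, and write $Z_{T'}$ for $\sqcup_{t\in T'}Z_t$. The concept $C$ is the conjunction of

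$$\mathit{Row}\sqcap\mathit{Col}\sqcap Z_{T_0}\sqcap\forall U.\big(Z_T\sqcap\ \sqcap_{t\ne t'}\neg(Z_t\sqcap Z_{t'})\big)$$
$$\forall U.\sqcap_{t\in T}\big(Z_t\to\forall H.Z_{\mathit{right}(t)}\sqcap\forall V.Z_{\mathit{up}(t)}\big)$$
$$\forall U.\big(\mathit{Row}\to\forall H.\mathit{Row}\sqcap(X\leftrightarrow Z_{T_1})\sqcap(Y\leftrightarrow Z_{T_2})\big)$$
$$\forall U.\big(\mathit{Col}\to\forall V.\mathit{Col}\sqcap\exists\mathit{Later}.Z_{T_*}\big).$$

Suppose that (2) holds, and fix a witness for $\mathcal X$. Letting $Z$ range over singletons, we find that every element is a $U$-successor of $a$, by (7). By (8) and (9), $H$ and $V$ are commuting total functions $h$ and $v$. By (8) and (10), $h$ is injective and omits $a$, so the elements $h^i(a)$ are distinct. Taking $Z=\{v^j(d)\mid j\geq1\}$ in (11) shows that all $\mathit{Later}$-successors of $d$ lie in this set.

Put $\alpha_1=\{i\mid h^i(a)\in X\}$. Given $\alpha_2$, let $Y=\{h^i(a)\mid i\in\alpha_2\}$, choose $\mathcal Z$ so that $C(a)$ holds, and let $\tau(i,j)$ be the tile of $h^iv^j(a)$. Then $\tau$ witnesses the acceptance of $(\alpha_1,\alpha_2)$.

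Conversely, suppose that $(\alpha_1,\alpha_2)$ is accepted for all $\alpha_2$. Identify $\Delta$ with $\mathbb N^2$ and $a$ with the origin. Let $H,V$ be the two successor relations, $H'$ the inverse of $H$, and $\mathit{Later}$ the transitive closure of $V$. Let $U=\{a\}\times\Delta$, $\mathit{Org}=\{a\}$, and $X=\alpha_1\times\{0\}$. Then $D(a)$ always holds. For any $Y$, an accepting tiling for $\alpha_2=\{i\mid(i,0)\in Y\}$ satisfies $C(a)$, with $\mathit{Row}$ and $\mathit{Col}$ interpreted as the axes.

The theorem follows from Fact 2.2 and Lemmas 4.4 and 5.1. □

### 5.2 Subjectively Quantified Knowledge Bases

Axioms (4) and (6) are not subjectively quantified, so a different encoding is needed. Fix a domino system with one input. The *mark names* are $\mathit{Err}$, $Y_0$, and $Y_t$ for $t\in T$. An element *carries the mark* $Y$ if it satisfies $\widehat Y=\neg\mathbf KY$. Write $\widehat Y_{T'}$ for $\sqcup_{t\in T'}\widehat Y_t$.

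A model will carry no marks. It can be enlarged only by placing marks that exhibit a defect of the grid or an accepting tiling. Below, $P$ ranges over $H,V,H',V'$, $Y$ over the mark names, $t\neq t'$ over tiles, and $(w,w')$ over the pairs $(HV,VH)$, $(HH',\varepsilon)$, $(VV',\varepsilon)$.

$$\top\sqsubseteq\langle P\rangle\top\sqcap[H]\mathbf K\neg\mathit{Col}\sqcap[V]\mathbf K\neg\mathit{Row}\tag{12}$$
$$\mathbf K\mathit{Row}\sqsubseteq[H]\mathbf K\mathit{Row}\sqcap(\mathbf KX\sqcup\mathbf K\neg X)\qquad\mathbf K\mathit{Col}\sqsubseteq[V]\mathbf K\mathit{Col}\tag{13}$$
$$\top\sqsubseteq\mathbf AY\qquad\mathbf KW\sqsubseteq\mathbf KY\sqcap[H]\mathbf KW\sqcap[V]\mathbf KW\tag{14}$$
$$\widehat{\mathit{Err}}\sqsubseteq\sqcup_{(w,w')}\big(\langle w\rangle\mathbf KY_0\sqcap\langle w'\rangle\widehat Y_0\big)\tag{15}$$
$$\widehat Y_t\sqcap\widehat Y_{t'}\sqsubseteq\bot\qquad\widehat Y_t\sqsubseteq\langle H\rangle\widehat Y_{\mathit{right}(t)}\sqcap\langle V\rangle\widehat Y_{\mathit{up}(t)}\tag{16}$$
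$$\widehat Y_T\sqcap\mathbf K\mathit{Row}\sqsubseteq(\mathbf KX\leftrightarrow\widehat Y_{T_1})\tag{17}$$
$$\widehat Y_T\sqcap\mathbf K\mathit{Col}\sqsubseteq\neg\mathbf K\neg\Big(Z\sqcap\exists S.\big(\neg Z\sqcap\mathit{Col}\sqcap(\sqcup_{t\in T_*}\neg Y_t)\big)\Big)\tag{18}$$
$$\exists V.Z\sqsubseteq Z\tag{19}$$
$$\big(\mathbf K\mathit{Row}\sqcap\mathbf K\mathit{Col}\sqcap\mathbf AW\big)(a)\tag{20}$$
$$\big(\mathbf KW\sqcup\neg\mathbf K\forall S.\mathit{Err}\sqcup\widehat Y_{T_0}\big)(a)\tag{21}$$

**Theorem 5.3** *Satisfiability of subjectively quantified KBs is $\Sigma^1_2$-complete.*

**Proof.** By Fact 2.2 and Lemma 5.1, it suffices to show that (12)–(21) have a model iff some $\alpha_1$ is not accepted. Let $[\![\Gamma]\!]'$ consist of the members of $[\![\Gamma]\!]$ that satisfy (19). If $\Gamma$ does not mention $Z$, the facts known in $[\![\Gamma]\!]'$ are still those in $\Gamma$, since both $Z=\emptyset$ and $Z=\Delta$ satisfy (19).

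[*if*] Suppose that $\alpha_1$ is not accepted. Identify $\Delta$ with $\mathbb N^2$ and $a$ with the origin. Let $\Gamma$ contain:

- the $H$- and $V$-edges that increment the first and second coordinate, and the $H'$- and $V'$-edges that decrement them, leaving $0$ unchanged;
- the positive and negative facts that define $\mathit{Row}$ as $\mathbb N\times\{0\}$ and $\mathit{Col}$ as $\{0\}\times\mathbb N$;
- $X(i,0)$ for $i\in\alpha_1$, and $\neg X(i,0)$ for $i\notin\alpha_1$;
- $W(d)$ and $Y(d)$ for all $d$ and all mark names $Y$.

For $\mathcal M=[\![\Gamma]\!]'$, the pair $(\mathcal M,\mathcal M)$ satisfies the axioms. Suppose that $(\mathcal M',\mathcal M)$ does too, where $\mathcal M'\supseteq\mathcal M$. The facts known in $\mathcal M'$ belong to $\Gamma$. They include the first three groups, by (12), (13), and (20).

The second disjunct of (21) fails. Otherwise some element would carry $\mathit{Err}$, contradicting (15), because $w$ and $w'$ always lead to the same point.

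Suppose that the third disjunct holds. By (16) and (17), the marks form a tiling whose bottom row spells $\alpha_1$. For each $j$, (18) provides an $\mathcal I\in\mathcal M'$ with $(0,j)\in Z^{\mathcal I}$, and a point $(0,j')\notin Z^{\mathcal I}$ whose tile is in $T_*$. By (19), $j'>j$. So $\alpha_1$ is accepted, a contradiction.

Hence $W(a)$ is known in $\mathcal M'$. By (14) all of $\Gamma$ is known, and by (19) $\mathcal M'=\mathcal M$. Thus $\mathcal M$ is a model.

[*only if*] Let $\mathcal M$ be a model. By (12), choose total functions $h,v,h',v'$ along known edges of the four roles. Let $\Gamma_0$ consist of these edges, the known facts about $\mathit{Row}$, $\mathit{Col}$, $X$, and all facts $Y(d)$ for mark names $Y$. The latter are known by (14).

Place any marks, that is, delete any facts $Y(d)$ from $\Gamma_0$, and call the result $\Gamma$. Then $\mathcal M'=[\![\Gamma]\!]'$ strictly contains $\mathcal M$, as $W(a)$ is no longer known. The pair $(\mathcal M',\mathcal M)$ satisfies (12)–(14), (19), and (20). Consequently, no placement of marks satisfies all of (15)–(18) and (21).

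If some pair $(w,w')$ led from an element $d$ to distinct elements $e,e'$, we could satisfy these axioms by marking $d$ with $\mathit{Err}$ and $e'$ with $Y_0$. So $h$ and $v$ commute and are injective. Put $p(i,j)=h^iv^j(a)$. At $p(i,j)$, $\mathit{Col}$ is known if $i=0$ and $\neg\mathit{Col}$ otherwise. The same holds for $\mathit{Row}$ and $j$. By cancelling $h$ or $v$, it follows that $p$ is injective.

Let $\alpha_1=\{i\mid X(p(i,0))\text{ is known}\}$, and suppose that a tiling $\tau$ accepts it. Mark each $p(i,j)$ with $Y_{\tau(i,j)}$. Then (15)–(17) and (21) hold. For (18) at $d=p(0,j)$, pick $j'>j$ with $t=\tau(0,j')\in T_*$ and put $e=p(0,j')$. Some $\mathcal I\in\mathcal M'$ interprets $V$ as $v$ and $Z$ as $\{x\mid v^l(x)=d\text{ for some }l\geq0\}$, and has $(d,e)\in S^{\mathcal I}$ and $e\notin Y_t^{\mathcal I}$. Since $p$ is injective, $e\notin Z^{\mathcal I}$. So (18) holds as well, a contradiction. Therefore $\alpha_1$ is not accepted. □

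The same KB shows that no clause of anchoring can be omitted.

**Proposition 5.4** *If any one of (a1)–(a3) is dropped from Definition 3.2, satisfiability of anchored KBs becomes $\Sigma^1_2$-hard.*

**Proof.** Let $\mathcal{KB}$ consist of (12)–(21). It violates only (a1). Axioms (12)–(18) amount to one inclusion $\top\sqsubseteq E$ with $E$ subjective. Let $F,U,G$ be fresh.

For (a2), replace this inclusion with $\top\sqsubseteq E^{\mathbf A}$ and $(\forall F.E)(a)$. If $\mathcal M$ is a model of either KB, then $E$ holds everywhere in $(\mathcal M,\mathcal M)$. By maximality, $\mathcal M$ is then closed under changing $F$, so some member has $F=\{a\}\times\Delta$. Hence the two KBs are satisfied by the same pairs $(\mathcal M',\mathcal M)$ with $\mathcal M'\supseteq\mathcal M$, and they have the same models.

For (a3), let $\mathcal{KB}'$ replace the inclusion with $\top\sqsubseteq E^{\mathbf A}$ and

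$$\big(\forall\mathbf AU.E\ \sqcap\ (\exists\mathbf AU.G\to\exists\mathbf KU.G)\ \sqcap\ \mathbf A(\exists F.G\to\exists\mathbf AU.G)\big)(a).$$

Let $\mathcal M^-$ be the closure of $\mathcal M$ under changing $F,U,G$. Let $\mathcal M^+$ consist of the members of $\mathcal M^-$ with $\{a\}\times\Delta\subseteq U$. Neither operation affects the axioms of $\mathcal{KB}$, and models of $\mathcal{KB}$ satisfy $\mathcal M=\mathcal M^-$.

A model $\mathcal M$ of $\mathcal{KB}'$ is closed under changing $F$ and $G$, by maximality. The third conjunct then makes all edges $U(a,d)$ known, and maximality gives $\mathcal M=\mathcal M^+$.

Now take any $\mathcal M=\mathcal M^+$ such that $E$ holds everywhere in $(\mathcal M,\mathcal M)$, and any $\mathcal N\supseteq\mathcal M$. Letting $G$ range over singletons shows that $(\mathcal N,\mathcal M)\models\mathcal{KB}'$ iff $(\mathcal N,\mathcal M)\models\mathcal{KB}$ and $\mathcal N\subseteq\mathcal N^+$. Thus $\mathcal N\mapsto\mathcal N^-$ turns a proper extension of $\mathcal M$ satisfying $\mathcal{KB}'$ into a proper extension of $\mathcal M^-$ satisfying $\mathcal{KB}$, and $\mathcal N\mapsto\mathcal N^+$ does the converse. So $\mathcal M$ is a model of $\mathcal{KB}'$ iff $\mathcal M^-$ is a model of $\mathcal{KB}$, and the two KBs are equisatisfiable. □

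## 6. Complexity of Anchored Knowledge Bases

We first prove a small model property for valuations, and then show that the resulting bounds are tight.

### 6.1 Upper Bounds

Fix an anchored $\mathcal{KB}$. Let $n$ be the total number of its subconcepts, role assertions, role names, and individuals. Only the roles of $\mathcal{KB}$ are considered below.

**Lemma 6.1** *In a model $\mathcal M$ of $\mathcal{KB}$, at most $n$ known edges leave each element. All known edges end in a set of at most $(n+1)^{n+2}+2^n$ elements, which contains the individuals of $\mathcal{KB}$.*

**Proof.** Fix $\mathcal I\in\mathcal M$. The *type* of an element is the set of subconcepts it satisfies in $(\mathcal I,\mathcal M,\mathcal M)$. For each element $d$, *select*:

- one witnessing edge of $\mathcal I$ for each $\exists P.C$ in the type of $d$;
- one witnessing known edge for each $\exists\mathbf KP.C$ in the type of $d$ with $C$ subjective;
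- the edges leaving $d$ that are mentioned in role assertions.

At most $n$ selected edges leave $d$. Let $O_0$ be the set of elements reachable from the individuals of $\mathcal{KB}$ by at most $n$ known edges.

*Claim. There is no known edge $P(d,e)$ such that (i) it is not selected, or (ii) $d\notin O_0$ and some $e'\neq e$ has the type of $e$.*

Suppose otherwise. Obtain $\mathcal I'$ from $\mathcal I$ by deleting the edge in case (i), and by redirecting it to $e'$ in case (ii). Put $\mathcal M'=\mathcal M\cup\{\mathcal I'\}$. Its known edges are those of $\mathcal M$ except $P(d,e)$, so $\mathcal M'\supsetneq\mathcal M$. In both cases the edge is not asserted, so the role assertions still hold. We show that all other axioms hold in $(\mathcal M',\mathcal M)$ too.

Consider an occurrence of a subconcept. If it lies in an assertion about $a$, under exactly $i$ quantifiers, all over modal roles, call $x$ *relevant* to it when $x$ is reachable from $a$ by $i$ edges known in $\mathcal M$. To any other occurrence, all elements are relevant. For $\mathcal J\in\mathcal M'$, let $\mathcal J^\circ$ be $\mathcal I$ if $\mathcal J=\mathcal I'$, and $\mathcal J$ otherwise. We prove by induction that, for all $\mathcal J\in\mathcal M'$ and relevant $x$,

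$$x\in C^{\mathcal J^\circ,\mathcal M,\mathcal M}\ \Longrightarrow\ x\in C^{\mathcal J,\mathcal M',\mathcal M}$$

if the occurrence of $C$ is positive, and that the converse holds if it is negative.

- Concept names and Boolean operators are immediate. So are $\mathbf KC$ and $\mathbf AC$, since $\circ$ maps $\mathcal M'$ onto $\mathcal M$ and fixes its members.
- Consider $\exists Q.C$ with $Q$ a role name. An element has a $Q$-successor in $C^{\mathcal J^\circ,\mathcal M,\mathcal M}$ in $\mathcal J$ iff it has one in $\mathcal J^\circ$. In case (i) this is because the selected witness is kept, and in case (ii) because $e,e'$ have the same type. All elements are relevant to $C$, so the induction hypothesis applies.
- For $\exists\mathbf AQ.C$ the role is unchanged. For a negative $\exists\mathbf KQ.C$ it can only shrink. In both cases, successors of relevant elements are relevant to $C$, and the hypothesis applies.
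- For a positive $\exists\mathbf KQ.C$, we have $x\in O_0$ by (a1) and (a2). By (a3), a witnessing known edge was selected at $x$. It differs from $P(d,e)$ in both cases, so it is still known. Apply the hypothesis to its endpoint.

Thus $(\mathcal M',\mathcal M)\models\mathcal{KB}$, which contradicts Definition 3.1 and proves the claim.

By (i), all known edges are selected. By (ii), each ends within distance $n+1$ of an individual, or in one of the at most $2^n$ elements whose type is unique. □

We now allow valuations over any countable domain, possibly finite, that contains a given finite set $O$. This set is assumed to contain the individuals of $\mathcal{KB}$. Definition 4.1 and Lemma 4.3 apply unchanged.

Call $\nu$ *bounded* if, for each modal role $R$, every element has at most $n$ successors in $\nu(R)$, all in $O$. The *color* of $d$ under a bounded $\nu$ records:

- the modal concepts whose extension contains $d$;
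- the successors of $d$ under each modal role;
- $d$ itself, if $d\in O$.

The coloring determines $\nu$, and there are at most $c=2^n(|O|+1)^{2n^2+1}$ colors. A pair of valuations assigns pairs of colors. Two colorings are *$s$-similar* if each color is used equally often in both, or at least $s$ times in both. Put $q=4^n$.

**Lemma 6.2** *Let $(\nu_1,\mu_1)$ over $\Delta_1$ and $(\nu_2,\mu_2)$ over $\Delta_2$ be $(q+2)$-similar pairs of bounded valuations. Then $\nu_1$ is coherent iff $\nu_2$ is, and $\mu_1$ improves $\nu_1$ iff $\mu_2$ improves $\nu_2$.*

**Proof.** Every element or pair in one domain has a counterpart in the other with the same colors and equalities. Colors determine membership in modal expressions, the requirements, and whether $\mu_i=\nu_i$. By symmetry, it therefore suffices to show the following: if a test involving $\nu_1,\mu_1$ holds at $\bar d_1$, then the corresponding test holds at a counterpart $\bar d_2$.

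Refine the colorings by giving corresponding components of $\bar d_1,\bar d_2$ a private color. The colorings remain $q$-similar. Let $\mathcal I_1$ witness the test. For $x,y\in\Delta_1$, write $x\sim y$ if they have the same color and satisfy the same subconcepts, both in $(\mathcal I_1,\nu_1)$ and in $(\mathcal I_1,\mu_1)$. Each color class splits into at most $q$ classes of $\sim$. So there is a color-preserving $\varphi:\Delta_2\to\Delta_1$ whose image meets every $\sim$-class. It fixes $O$ and sends $\bar d_2$ to $\bar d_1$. Define $\mathcal I_2$ by redirecting edges to representatives:

$$B^{\mathcal I_2}=\varphi^{-1}(B^{\mathcal I_1}),\qquad P^{\mathcal I_2}=\{(x,y)\mid(\varphi(x),z)\in P^{\mathcal I_1}\text{ for some }z\sim\varphi(y)\}.$$

Let $\lambda$ stand for $\nu$ or $\mu$. By induction on subconcepts,

$$x\in C^{\mathcal I_2,\lambda_2}\quad\text{iff}\quad\varphi(x)\in C^{\mathcal I_1,\lambda_1}.$$

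Modal concepts are determined by colors. For $\exists P.C$, use that every successor of $\varphi(x)$ is equivalent to some $\varphi(y)$, and that equivalent elements agree on $C$. For a modal role, $x$ and $\varphi(x)$ have the same successors, all fixed by $\varphi$.

Moreover, if $y$ lies in $O$ or in $\bar d_2$, its color class is a singleton. Then, for every role $R$, we have $(x,y)\in R^{\mathcal I_2,\lambda_2}$ iff $(\varphi(x),\varphi(y))\in R^{\mathcal I_1,\lambda_1}$.

The map $\varphi$ sends requirements of $\lambda_2$ to requirements of $\lambda_1$, and all required edges end in $O$. Hence $\mathcal I_1\in\mathsf{Mod}(\lambda_1)$ implies $\mathcal I_2\in\mathsf{Mod}(\lambda_2)$. By the two equivalences, $\mathcal I_2$ witnesses the test at $\bar d_2$. □

The next lemma lifts improvements from one domain to the other. Put $s=c(q+2)$.

**Lemma 6.3** *If $\nu_1$ and $\nu_2$ are bounded and $s$-similar, then $\nu_1$ is stable iff $\nu_2$ is.*

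**Proof.** Coherence transfers by Lemma 6.2 with $\mu_i=\nu_i$. Suppose that both are coherent and $\mu_1$ improves $\nu_1$. By (I) and (A), $\mu_1(\mathbf KP)\subseteq\nu_1(\mathbf KP)=\mu_1(\mathbf AP)$, so $\mu_1$ is bounded.

We define the colors of $\mu_2$ on each color class of $\nu_2$. If the corresponding class of $\nu_1$ has the same size, copy the colors of $\mu_1$ along a bijection. This covers the elements of $O$. Otherwise both classes have at least $c(q+2)$ elements. The class of $\nu_1$ is split by $\mu_1$ into at most $c$ parts, one of which has at least $q+2$ elements. Reproduce each part, truncated to $q+2$ elements, in the class of $\nu_2$. Add all remaining elements to the copy of that large part.

The pairs $(\nu_1,\mu_1)$ and $(\nu_2,\mu_2)$ are $(q+2)$-similar. By Lemma 6.2, $\mu_2$ improves $\nu_2$. The converse is symmetric. □

**Theorem 6.4** *Satisfiability of anchored KBs is in $\mathrm{NExp}^{\Sigma^p_2}$. If they are also subjectively quantified, it is in $\mathrm{NExp}^{\mathrm{NP}}$.*

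**Proof.** Let $|O|$ be limited as in Lemma 6.1, so that $c$ and $s$ are at most exponential in a polynomial of $n$. We claim that $\mathcal{KB}$ is satisfiable iff, for some such $O$, there is a stable bounded valuation over at most $cs$ elements in which some color occurs at least $s$ times.

If $\mathcal{KB}$ has a model, Lemmas 4.2 and 6.1 give a stable bounded valuation over $\Delta$. Truncate each color class to $s$ elements. Some class reaches this size because $\Delta$ is infinite, and the result is stable by Lemma 6.3. Conversely, enlarge a class of size at least $s$ to a countably infinite one, and identify the new domain with $\Delta$, fixing the individuals of $\mathcal{KB}$. Lemmas 6.3 and 4.2 then give a model.

The algorithm guesses $O$ and the finite valuation $\nu$. Measured in the size of $\mathcal{KB}$ and of the finite domain, each test is an NP question, and Definition 4.1 involves polynomially many tests. So coherence can be checked with an NP oracle. The existence of an improvement is a single $\Sigma^p_2$ query.

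In the subjectively quantified case, the algorithm first computes $\pi_\nu$ with the NP oracle. The existence of an improvement is then an NP query: guess $\mu$ together with witnesses for the tests in (K), and check (A) and (I) by Lemma 4.3. □

### 6.2 Lower Bounds

Both reductions start from a local condition $\theta$. Let $m=k\ell$. The concept names $B_1,\dots,B_m$ encode a tuple $\bar u$, and $B_{j,i}=B_{(j-1)\ell+i}$ stands for bit $i$ of $u_j$. The names $\mathit{Ad}_1,\dots,\mathit{Ad}_\ell$ encode an *address* in $\{0,1\}^\ell$.

**Theorem 6.5** *Satisfiability of anchored KBs is $\mathrm{NExp}^{\Sigma^p_2}$-complete. Hardness holds even without modal roles.*

**Proof.** We apply Lemma 4.4 with $\mathcal X=\{\mathit{Node},\mathit{Ad}_1,\dots,\mathit{Ad}_\ell,X\}$, $\mathcal Y=\{Y\}$, and all other predicates in $\mathcal Z$. Let

$$D=\neg\Big(\exists S.Z\sqcap\exists S.\neg Z\sqcap\forall S.\mathit{Node}\sqcap\ \sqcap_{i\le\ell}(\forall S.\mathit{Ad}_i\sqcup\forall S.\neg\mathit{Ad}_i)\Big).$$

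Then $\forall\mathcal Z\,D(a)$ holds iff distinct nodes have distinct addresses. Write $\forall R^i$ for $i$ nested quantifiers $\forall R$. Let $C$ be the conjunction of

$$\forall R^{i-1}.(\exists R.\forall R^{m-i}.B_i\sqcap\exists R.\forall R^{m-i}.\neg B_i)\qquad(i\le m)\tag{22}$$
$$\forall R^m.(\exists S_j.\top\sqcap\forall S_j.\mathit{Node})\qquad(j\le k)\tag{23}$$
$$\forall R^m.\big((B_{j,i}\to\forall S_j.\mathit{Ad}_i)\sqcap(\neg B_{j,i}\to\forall S_j.\neg\mathit{Ad}_i)\big)\qquad(j\le k,\ i\le\ell)\tag{24}$$

and $\forall R^m.\theta'$. Here $\theta'$ results from $\theta$ by replacing the bits with the $B_{j,i}$, and $f(u_j),g(u_j),h(u_j)$ with $\exists S_j.X$, $\exists S_j.Y$, $\exists S_j.Z$.

Assume that addresses are unique and $C(a)$ holds. By (22), every tuple $\bar u$ occurs at the end of an $R$-path of length $m$ from $a$. By (23) and (24), the only $S_j$-successor of that endpoint is the node with address $u_j$. So all addresses occur, and $X,Y,Z$ define functions $f,g,h$ with $\forall\bar u\,\theta$.

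Conversely, suppose that each address has exactly one node and that $X,Y,Z$ define such functions. A complete binary $R$-tree rooted at $a$, with the appropriate labels and $S_j$-edges at its leaves, satisfies $C(a)$.

Hence (2) is equivalent to $\exists f\forall g\exists h\forall\bar u\,\theta$. Fact 2.1 and Theorem 6.4 complete the proof. □

For simple KBs, the tree must consist of known edges. Introduce roles $R_1,\dots,R_m,S_1,\dots,S_k$, and abbreviate

$$\Box C=[R_1\cdots R_m]C,\qquad\mathit{All}(C)=\Box\sqcap_{j\le k}[S_j]C,\qquad\mathit{Some}(C)=\neg\mathit{All}(\neg C).$$

Let $\mathit{Tree}$ be the conjunction of

$$[R_1\cdots R_{i-1}]\big(\langle R_i\rangle[R_{i+1}\cdots R_m]\mathbf KB_i\sqcap\langle R_i\rangle[R_{i+1}\cdots R_m]\mathbf K\neg B_i\big)\qquad(i\le m)\tag{25}$$
$$\Box\langle S_j\rangle(\mathbf KX\sqcup\mathbf K\neg X)\qquad(j\le k)\tag{26}$$
$$\Box\big((\mathbf KB_{j,i}\to[S_j]\mathbf K\mathit{Ad}_i)\sqcap(\mathbf K\neg B_{j,i}\to[S_j]\mathbf K\neg\mathit{Ad}_i)\big)\qquad(j\le k,\ i\le\ell).\tag{27}$$

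The next concept detects marked nodes that share an address but disagree on $X$:

$$\begin{aligned}\mathit{Clash}={}&\mathit{Some}(\neg\mathbf KY\sqcap\mathbf KX)\sqcap\mathit{Some}(\neg\mathbf KY\sqcap\mathbf K\neg X)\\&\sqcap\ \sqcap_{i\le\ell}\big(\mathit{All}(\mathbf KY\sqcup\mathbf K\mathit{Ad}_i)\sqcup\mathit{All}(\mathbf KY\sqcup\mathbf K\neg\mathit{Ad}_i)\big).\end{aligned}$$

For $\theta$ not mentioning $h$, obtain $\theta''$ by replacing the bits with $\mathbf KB_{j,i}$, and $f(u_j),g(u_j)$ with $\langle S_j\rangle\mathbf KX$, $\langle S_j\rangle\mathbf KY$. The KB consists of the assertion

$$\Big(\mathbf AW\sqcap\mathit{Tree}\sqcap\big(\mathbf KW\to\mathit{All}(\mathbf KY)\big)\sqcap\big(\mathbf KW\sqcup\mathit{Clash}\sqcup\Box\theta''\big)\Big)(a).\tag{28}$$

It is subjectively quantified and has neither inclusions nor roles $\mathbf AP$. Hence it is simple.

**Theorem 6.6** *Satisfiability is $\mathrm{NExp}^{\mathrm{NP}}$-complete for anchored, subjectively quantified KBs, and for simple KBs. Hardness holds even for a single assertion.*

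**Proof.** By Fact 2.1 and Theorem 6.4, it suffices to show that (28) has a model iff $\exists f\neg\exists g\forall\bar u\,\theta$.

[*if*] Fix such an $f$. Let $\Gamma$ describe a complete binary tree of depth $m$ rooted at $a$, with $R_i$-edges entering level $i$. The leaf for $\bar u$ has the $B$-facts that spell $\bar u$, and an $S_j$-edge to a node $e_{u_j}$ for each $j$. There is one node $e_u$ per address. It has the $\mathit{Ad}$-facts that spell $u$, the $X$-fact given by $f(u)$, and the fact $Y(e_u)$. Add $W(a)$, and let $\mathcal M=[\![\Gamma]\!]$.

The pair $(\mathcal M,\mathcal M)$ satisfies (28). Suppose that $(\mathcal M',\mathcal M)$ does too, where $\mathcal M'\supseteq\mathcal M$. By (25), from every tree element reached by edges known in $\mathcal M'$, some leaf is reached by such edges. Hence the two witnesses in (25) must be the two children. It follows that all tree edges and $B$-facts are known in $\mathcal M'$. By (26) and (27), so are the $S_j$-edges and the $X$- and $\mathit{Ad}$-facts.

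Now $\mathit{Clash}$ fails because addresses are unique, and $\Box\theta''$ fails by the choice of $f$. So $W(a)$ is known, and with it every $Y(e_u)$. Thus $\mathcal M'=\mathcal M$.

[*only if*] Let $\mathcal M$ be a model. Then $W(a)$ is known, so $\mathit{All}(\mathbf KY)$ holds at $a$. Starting from $d_\varepsilon=a$, choose witnesses $d_{w1},d_{w0}$ for (25) at each $d_w$ with $|w|<m$. Distinct words of equal length receive distinct elements, since otherwise contradictory $B$-facts would be known at a leaf. For each leaf and each $j$, choose a witness for (26) and call it a node. By (27), the node chosen for $\bar u$ and $j$ has the known address $u_j$.

Let $\Gamma_0$ consist of the chosen edges, the known $B$-facts of the leaves, and the known $\mathit{Ad}$-, $X$-, and $Y$-facts of the nodes. Delete any set of $Y$-facts to obtain $\Gamma$. Then $[\![\Gamma]\!]\supsetneq\mathcal M$, since $W(a)\notin\Gamma$, and $([\![\Gamma]\!],\mathcal M)$ satisfies the first three conjuncts of (28). So no such deletion makes $\mathit{Clash}$ or $\Box\theta''$ true.

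If two nodes with the same address disagreed on $X$, deleting their $Y$-facts would make $\mathit{Clash}$ true. Hence $X$ defines a function $f$ on addresses. If some $g$ satisfied $\forall\bar u\,\theta$, deleting $Y$ at the nodes whose address $u$ has $g(u)=0$ would make $\Box\theta''$ true. So there is no such $g$. □

## 7. Related Work

The closest work is that of Donini et al. (1997, 2002), who introduced the logic, subjective quantification, and simple KBs. Theorem 6.6 replaces their 3-ExpTime bound with a tight one, and Theorem 6.4 covers KBs outside the scope of their calculus. Terminological defaults (Baader & Hollunder, 1995) and DL-safe MKNF rules (Motik & Rosati, 2010) obtain decidability by confining nonmonotonic inference to named individuals. The inclusions of an anchored KB apply to the whole domain.

For propositional theories, Rosati (1999) placed reasoning about minimal belief and negation as failure at the third level of the polynomial hierarchy. Representing models by the truth values of modal subformulas is standard in that literature, and Section 4.1 adapts this technique. The monotonic combination of $\mathcal{ALC}$ with S5 is decidable even with modal roles (Artale, Lutz, & Toman, 2007), in contrast with Section 5.

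The redirection of edges and the lifting of improvements in Section 6.1 follow Lemmas 6.1, 6.7, and 7.12 of Bonatti, Faella, and Sauro (2011). Related small model arguments give the $\mathrm{NExp}^{\mathrm{NP}}$ bounds for circumscribed $\mathcal{ALC}$ (Bonatti, Lutz, & Wolter, 2009) and for circumscribed two-variable logic (Lutz & Manière, 2024). Counting colors up to a threshold is the classical argument for monadic logic. Both papers by Bonatti and colleagues also show that fixed roles make circumscription undecidable, and axiom (4) is an epistemic counterpart of fixing a role. Enforcing properties of roles by quantifying over concept names, as in (7)–(11), comes from modal frame definability (cf. Thomason, 1975).

Our lower bounds use the saturation technique of Eiter and Gottlob (1995). Di Stefano, Manière, Ortiz, and Šimkus (2025) apply it to minimal models of $\mathcal{EL}$. They prove undecidability in general and $\mathrm{NExp}^{\mathrm{NP}}$-completeness under weak acyclicity. Prefixing all predicates with $\mathbf K$ turns minimal models into epistemic ones, so their work offers another route to undecidability, although not to the exact degrees obtained here.

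## 8. Discussion and Future Work

Table 1 collects the results. By Proposition 3.4, instance checking is complete for the complementary classes.

Table 1: Complexity of satisfiability in $\mathcal{ALCK_{NF}}$. All entries are completeness results.

| | anchored | unrestricted |
|---|---|---|
| subjectively quantified | $\mathrm{NExp}^{\mathrm{NP}}$ (†) | $\Sigma^1_2$ |
| arbitrary quantification | $\mathrm{NExp}^{\Sigma^p_2}$ (‡) | $\Sigma^1_3$ |

(†) also for simple KBs, and for a single assertion

(‡) also for KBs without modal roles

The two restrictions have separate effects. Decidability comes from anchoring, which confines the targets of known edges to a small set. Subjective quantification does not ensure decidability, but it removes one quantifier alternation in both columns. The reason is Lemma 4.3: everything an improvement needs to know about the current model can be tabulated in advance.

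Some questions remain. Lemma 6.1 uses the fact that redirecting an edge does not change the type of its target, so inverse roles need a different argument. Our reductions use both modal operators, and we have not determined the exact complexity of the fragments with only one. Finally, it would be useful to know whether DL-lite or $\mathcal{EL}$ syntax brings anchored KBs into the polynomial hierarchy.
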